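\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\td}{\mathfrak{t}^-}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\HFKhat}{\widehat{\mathit{HFK}}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}

\title{Unknotting cables: a proof with three basepoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

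\begin{abstract}
Hom, Lidman, and Park proved that an iterated cable of a nontrivial knot has unknotting number at least the product of the winding numbers. We give a short proof that needs no bordered Floer homology, immersed curves, or satellite formula. On a suitable Heegaard diagram, the Alexander grading of a knot is that of its $(p,q)$-cable divided by $p$ and rounded down. It follows in a few lines that cabling multiplies the Alishahi--Eftekhary torsion depth by at least $p$.
\end{abstract}

\maketitle

\section{Introduction}

A cable that runs many times along a nontrivial knot ought to need many crossing changes to untie. Scharlemann and Thompson \cite{ST} showed that it needs at least two, and Hom, Lidman, and Park \cite{HLP} found a bound that grows with the winding number. The purpose of this article is to give a simple proof of the latter bound.

Write $u(K)$ for the unknotting number of a knot $K\subset S^3$, and $K_{p,q}$ for its cable with longitudinal winding $p\geq 2$ and meridional winding $q$ coprime to $p$. Cabling $m$ times in succession produces $K_{p_1,q_1;\dots;p_m,q_m}$.

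\begin{theorem}[{\cite[Theorem 1.1]{HLP}}]\label{thm:main}
Every nontrivial knot $K$ satisfies
\[ u(K_{p,q})\geq p \qquad\text{and}\qquad u(K_{p_1,q_1;\dots;p_m,q_m})\geq p_1\cdots p_m. \]
\end{theorem}

The proof in \cite{HLP} passes through bordered Floer homology, its description by immersed curves, and the cabling theorem of Hanselman and Watson \cite{HW}. It then sorts the arcs of a curve by the behavior of their ends and follows each type through the cabling. Chen, Zemke, and Zhou \cite{CZZ} recently gave a second proof, which extends to braided L-space patterns and, for iterated satellites, assumes $K\neq T_{2,3}$. It uses a satellite formula derived from the link surgery formula, together with a decomposition of knot Floer complexes into standard complexes and local systems.

Both proofs start from a computation of the knot Floer homology of the cable. Ours avoids this computation, and it treats all $q$ and all companions alike. It also gives the following bound in terms of the invariant $\tau$ of \cite{OStau}.

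\begin{theorem}\label{thm:tau}
Every knot $K$ satisfies $u(K_{p_1,q_1;\dots;p_m,q_m})\geq p_1\cdots p_m\,|\tau(K)|$. In particular, if $1<p_0<q_0$ and $q_0\neq 3$, then
\[ u(T_{p_0,q_0;p_1,q_1;\dots;p_m,q_m})\geq p_1\cdots p_m\,\frac{(p_0-1)(q_0-1)}{2}\geq p_0p_1\cdots p_m. \]
\end{theorem}

This strengthens \cite[Theorem 1.2]{HLP}, where the bound is $p_0p_1\cdots p_m-1$.

Like the earlier proofs, ours rests on the work of Alishahi and Eftekhary \cite{AE}. They extract several lower bounds for $u(K)$ from knot Floer homology. In place of the torsion order used in \cite{HLP,CZZ}, we use their \emph{negative torsion depth} $\td(K)$; see Definition~\ref{def:depth}. It is positive for every nontrivial knot or for its mirror, so Theorem~\ref{thm:main} comes down to iterating one inequality.

\begin{proposition}\label{prop:main}
Every knot $K$ satisfies $\td(K_{p,q})\geq p\cdot\td(K)$.
\end{proposition}

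Here is the idea. One Heegaard diagram with three basepoints describes both $K$ and $K_{p,q}$, and on it each Alexander grading of $K$ splits into $p$ consecutive Alexander gradings of the cable. By subtracting a boundary, we move a torsion class for $K$ to the lowest of the $p$ corresponding filtration levels of the cable. From there it takes at least $p$ times as many steps to die.

For $q=pn+1$, such a diagram was introduced by Hedden \cite{Hed1,Hed2}, who compared its two Alexander gradings. W.~Chen \cite{Chen} used the same diagram and a comparison of the gradings to bound the Upsilon invariant of cables. Proposition~\ref{prop:diagram} below is a version of their comparison, proved directly for all $q$. The step we add is Lemma~\ref{lem:lift}, which lifts torsion classes from the companion to the cable.

\subsection{More applications}

The same argument recovers the bound of Hom, Lidman, and Park on the torsion order $\Ord$ of $\mathit{HFK}^-$, which is the input for their result on the number of minima of slice disks.

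\begin{proposition}[{\cite[Proposition 1.3]{HLP}}]\label{prop:ord}
Let $K$ be a nontrivial knot and let $P=p_1\cdots p_m$. Then
\[ \Ord(K_{p_1,q_1;\dots;p_m,q_m})\geq\max\{P(\Ord(K)-1)+1,\ P\}. \]
\end{proposition}

\subsection{An open problem}

Our diagram is built from an arc of the cable that lies on the boundary of the solid torus and accounts for all of the winding. A general braid does not come with such an arc.

\begin{question}
Does Proposition~\ref{prop:main} hold for every braided pattern of winding number $p$?
\end{question}

\section*{Organization}

Section~\ref{sec:background} recalls the torsion depth, and Section~\ref{sec:cables} proves Proposition~\ref{prop:main}. Theorem~\ref{thm:main} is deduced at the start of Section~\ref{sec:applications}. The rest of that section proves Theorem~\ref{thm:tau} and Proposition~\ref{prop:ord}, neither of which is needed for Theorem~\ref{thm:main}.

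\section{Knot Floer complexes}\label{sec:background}

We work over $\F=\Z/2$ and write $-K$ for the mirror of $K$. None of the invariants below depends on the orientation of the knot.

\subsection{The filtered complex}

We recall the construction of \cite{OSknots,Ras}. Let $(\Sigma,\balpha,\bbeta)$ be a Heegaard diagram of $S^3$. Two basepoints $w$ and $z$ determine a knot $K$: join them by an arc missing $\balpha$ and by an arc missing $\bbeta$, and push each arc into the corresponding handlebody.

The complex $C=\mathit{CF}^\infty(\Sigma,\balpha,\bbeta,w)$ has a basis of pairs $[\x,i]$, where $\x\in\mathbb{T}_\alpha\cap\mathbb{T}_\beta$ and $i\in\Z$. It does not depend on $z$. The role of $z$ is to define the Alexander grading $A$, which is determined up to an additive constant by
\begin{equation}\label{eq:alexander}
A(\x)-A(\y)=n_z(\phi)-n_w(\phi)\qquad\text{for all }\phi\in\pi_2(\x,\y).
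\end{equation}
The constant is fixed by symmetry. Assign to $[\x,i]$ the second coordinate $j=i+A(\x)$. Since holomorphic disks have nonnegative domains, the differential increases neither $i$ nor $j$. The doubly filtered homotopy type of $C$ is the knot invariant $\CFK^\infty(K)$.

As usual, $C\{\cdots\}$ denotes the subquotient spanned by the basis elements that satisfy the conditions in braces. We abbreviate
\[ C_s=C\{i\leq 0,\ j\leq s\}\qquad\text{and}\qquad \cF_s=C\{i=0,\ j\leq s\}, \]
so that $\cF_s$ is a quotient of $C_s$. We need three standard facts.

\begin{enumerate}
\item[(F1)] The homology $H_*(C)$ is $\F$ in each even Maslov grading and zero in each odd one. Inclusion identifies each of $H_*(C\{i\leq s\})$ and $H_*(C\{j\leq s\})$ with the part of $H_*(C)$ in gradings at most $2s$. Also, $H_*(C\{i=0\})$ is $\F$, in grading $0$. See \cite{OSknots}.
\item[(F2)] The largest $s$ for which $\HFKhat(K,s)=H_*(C\{i=0,\ j=s\})$ is nonzero is the genus $g(K)$ \cite[Theorem 1.2]{OSgenus}.
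\item[(F3)] By definition, $\tau(K)$ is the least $s$ for which $H_*(\cF_s)\to H_*(C\{i=0\})$ is onto. It satisfies $\tau(-K)=-\tau(K)$ \cite{OStau}.
\end{enumerate}

\subsection{Torsion depth}

\begin{definition}\label{def:depth}
Let
\[ T_s=\ker\bigl(H_*(C_s)\to H_*(C)\bigr), \]
and let $V\colon T_s\to T_{s+1}$ be induced by inclusion. The \emph{negative torsion depth} $\td(K)$ is the least $n\geq 0$ such that $V^n\colon T_s\to T_{s+n}$ vanishes for every $s$.
\end{definition}

This agrees with the definition in \cite[Section 4]{AE}. Indeed, as explained in \cite[Section 3]{AE}, the sum $\bigoplus_s C_s$ is the knot Floer complex over a polynomial ring in two variables, one of which acts by the inclusions $C_s\subset C_{s+1}$, and $\bigoplus_s T_s$ is the torsion submodule of its homology. An unknotting sequence of length $n$ factors $V^n$ through the homology of the unknot, which is torsion-free. This is how the following bound arises.

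\begin{theorem}[{\cite[Section 4]{AE}}]\label{thm:AE}
Every knot $K$ satisfies $u(K)\geq\td(K)$.
\end{theorem}

The next lemma is also essentially in \cite[Section 4]{AE}. We include the argument.

\begin{lemma}\label{lem:nonzero}
Let $g=g(K)$ and suppose that $\tau(K)<g$. Then some class in $T_{g-1}$ has nonzero image in $H_*(\cF_{g-1})$. In particular, $\td(K)\geq 1$.
\end{lemma}

\begin{proof}
By the usual cancellation, we may assume that no component of the differential preserves both $i$ and $j$. Then (F2) says that every basis element has $j-i\leq g$, and that there is a basis element $y$ at $(i,j)=(0,g)$. A term of $\partial y$ with $j=g$ would have $i<0$, which is impossible. So $\partial y$ lies in $C_{g-1}$ and defines a class in $T_{g-1}$.

Suppose that its image in $\cF_{g-1}$ is the boundary of some $y'\in\cF_{g-1}$. Then $y+y'$ is a cycle in $C\{i=0\}$, and since $\tau(K)<g$, it is homologous to a cycle in $\cF_{g-1}$. But every boundary in $C\{i=0\}$ lies in $\cF_{g-1}$, because the differential there strictly lowers $j$. Hence $y\in\cF_{g-1}$, a contradiction.
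\end{proof}

\section{Cables}\label{sec:cables}

All that we need to know about cabling is the following relation between Alexander gradings.

\begin{proposition}\label{prop:diagram}
There is a Heegaard diagram of $S^3$ with basepoints $w,z,z'$ such that $(w,z)$ determines $K$ and $(w,z')$ determines $K_{p,q}$. If $A$ and $A'$ are the respective Alexander gradings, then there is an integer $c$ such that every generator $\x$ satisfies
\[ A(\x)=\left\lfloor\frac{A'(\x)-c}{p}\right\rfloor. \]
\end{proposition}

We postpone the proof to the end of the section and first deduce Proposition~\ref{prop:main}. Put $a=A'-c$. The single complex $C=\mathit{CF}^\infty(\Sigma,\balpha,\bbeta,w)$ now carries the three filtrations
\[ i,\qquad j=i+\lfloor a/p\rfloor,\qquad j'=i+a. \]
The pair $(i,j)$ gives $\CFK^\infty(K)$. The pair $(i,j')$ gives $\CFK^\infty(K_{p,q})$ with its second filtration shifted by a constant, which does not affect the torsion depth. We write $C'_r$, $\cF'_r$, and $T'_r$ for the objects of Section~\ref{sec:background} defined with $j'$ in place of $j$.

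\begin{lemma}\label{lem:lift}
Let $r\in\Z$ and $s=\lfloor r/p\rfloor$. Then $C'_r\subset C_s$, and the induced map $T'_r\to T_s$ is onto.
\end{lemma}

\begin{proof}
The integer $\lfloor a/p\rfloor-\lfloor r/p\rfloor$ lies between $0$ and $a-r$, inclusive. Adding $i$, we find that for every basis element
\begin{equation}\label{eq:between}
j-s\quad\text{lies between}\quad i\quad\text{and}\quad j'-r.
\end{equation}
In particular, $i\leq 0$ and $j'\leq r$ imply $j\leq s$. Thus $C'_r\subset C_s$.

Let $x\in C_s$ be a cycle that bounds in $C$. By (F1), $x=\partial y$ for some $y\in C\{j\leq s\}$. Write $y=y_-+y_+$, where $y_-$ collects the terms with $i\leq 0$ and $y_+$ those with $i>0$. Then $y_-\in C_s$. The terms of $y_+$ have $j-s\leq 0<i$, so \eqref{eq:between} gives $y_+\in C\{j'\leq r\}$. Now consider
\[ x'=x-\partial y_-=\partial y_+. \]
The first expression shows that $x'$ lies in $C\{i\leq 0\}$ and is homologous to $x$ in $C_s$. The second shows that $x'$ lies in $C\{j'\leq r\}$ and bounds in $C$. So $x'$ defines a class in $T'_r$ that maps to $[x]$.
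\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $n=\td(K)$, which we may assume is positive. Choose $s$ so that $V^{n-1}\colon T_s\to T_{s+n-1}$ is nonzero. Since $\lfloor(ps+pn-1)/p\rfloor=s+n-1$, Lemma~\ref{lem:lift} gives a square
\[
\begin{CD}
T'_{ps} @>{V^{pn-1}}>> T'_{ps+pn-1}\\
@VVV @VVV\\
T_s @>{V^{n-1}}>> T_{s+n-1}.
\end{CD}
\]
It commutes because all four maps are induced by inclusions. The left map is onto and the bottom map is nonzero, so the top map is nonzero. Hence $\td(K_{p,q})\geq pn$.
\end{proof}

It remains to construct the diagram.

\begin{proof}[Proof of Proposition~\ref{prop:diagram}]
Let $N$ be a closed tubular neighborhood of $K$. Realize $K_{p,q}$ as a curve $J\subset\partial N$ that crosses a meridian $\mu$ exactly $p$ times, always in the same direction. Travel once around $J$ from a point $w\notin\mu$. Mark a point $z$ between the first and second crossings with $\mu$, and a point $z'$ after the last crossing. Let $\eta\subset\eta'$ be the arcs traveled from $w$ to $z$ and from $w$ to $z'$. As $\eta$ crosses $\mu$ once, it extends to a simple closed curve $\lambda\subset\partial N$ that crosses $\mu$ once. This curve is a longitude of $N$, so it is isotopic to $K$.

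Attach tunnels to $N$, with feet away from $\mu\cup J\cup\lambda$, so that the resulting handlebody is one side of a Heegaard splitting of $S^3$. Let $\Sigma$ be its boundary, and let $\bbeta$ consist of $\mu$ and the belt circles of the tunnels. Let $\balpha$ be a system of attaching curves for the other side. Since $\eta'$ is an embedded arc, we can make $\balpha$ disjoint from it by finger moves along $\eta'$ and over one of its ends. Now $\eta$ and $\eta'$ miss $\balpha$, while $\lambda\setminus\eta$ and $J\setminus\eta'$ miss $\bbeta$. Therefore $(w,z)$ determines $\lambda$, that is, $K$, and $(w,z')$ determines $J$.

To compare the gradings, identify $\mu$ with $\R/p\Z$ in such a way that
\[ \eta'\cap\mu=\Z/p\Z\qquad\text{and}\qquad\eta\cap\mu=\{0\}. \]
Every generator has exactly one coordinate on $\mu$. This coordinate lies on an $\alpha$-curve, so it is not in $\Z/p\Z$. Fix a generator $\x_0$ and a lift $t_0\in\R$ of its $\mu$-coordinate. Given any generator $\x$, choose $\phi\in\pi_2(\x,\x_0)$, which exists because $H_1(S^3)=0$. The part of the boundary of the domain of $\phi$ that lies on $\mu$ is a path between the $\mu$-coordinates of $\x_0$ and $\x$. Lift it to a path in $\R$ from $t_0$ to some $t$.

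Along $\eta'$, the multiplicity of the domain changes only at the crossings with $\mu$. At each crossing it changes by the algebraic number of times the path passes through that point, up to a sign. This sign is the same for all crossings and all $\x$, since $\eta'$ always crosses $\mu$ in the same direction, and we orient $\R/p\Z$ to make it positive. The points of $\eta'\cap\mu$ lift to $\Z$, and the point $\eta\cap\mu$ lifts to $p\Z$. Consequently,
\[ n_{z'}(\phi)-n_w(\phi)=\lfloor t\rfloor-\lfloor t_0\rfloor,\qquad n_z(\phi)-n_w(\phi)=\lfloor t/p\rfloor-\lfloor t_0/p\rfloor. \]
By \eqref{eq:alexander}, $A'(\x)=\lfloor t\rfloor+c_1$ and $A(\x)=\lfloor t/p\rfloor+c_2$ for integers $c_1,c_2$ independent of $\x$. Since $\lfloor t/p\rfloor=\bigl\lfloor\lfloor t\rfloor/p\bigr\rfloor$, the proposition holds with $c=c_1-pc_2$.
\end{proof}

\section{Applications}\label{sec:applications}

The mirror of $K_{p,q}$ is $(-K)_{p,-q}$. Mirroring preserves $u$, $|\tau|$, and $\Ord$, and the bounds to be proved do not involve $q_1,\dots,q_m$. By (F3), we may therefore assume throughout this section that $\tau(K)\leq 0$.

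\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $K$ is nontrivial, $\tau(K)\leq 0<g(K)$, and Lemma~\ref{lem:nonzero} gives $\td(K)\geq 1$. By Theorem~\ref{thm:AE} and $m$ applications of Proposition~\ref{prop:main},
\begin{equation}\label{eq:chain}
u(K_{p_1,q_1;\dots;p_m,q_m})\geq\td(K_{p_1,q_1;\dots;p_m,q_m})\geq p_1\cdots p_m\,\td(K).
\end{equation}
The right side is at least $p_1\cdots p_m$. The bound for $K_{p,q}$ is the case $m=1$.
\end{proof}

Inequality \eqref{eq:chain} holds for every knot, so the next theorem only requires a better estimate of $\td(K)$.

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
Let $n=-\tau(K)$, which we may assume is positive. For the first claim it suffices to show that $\td(K)\geq n$. Suppose instead that $\td(K)\leq n-1$.

Choose a chain $\xi$ of Maslov grading $0$, supported in $\{i=0,\ j\leq -n\}$, that represents the generator of $H_*(C\{i=0\})$. Its boundary in $C$ lies in $C\{i\leq -1,\ j\leq -n\}$. The automorphism $[\x,i]\mapsto[\x,i+1]$ of $C$ identifies $C\{i\leq -1,\ j\leq s\}$ with $C_{s+1}$ for every $s$. Our assumption therefore gives $\partial\xi=\partial y$ for some $y\in C\{i\leq -1,\ j\leq -1\}$ of grading $0$.

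The cycle $\xi-y$ projects to the generator of $H_*(C\{i=0\})$. Hence it is nonzero in $H_0(C\{i\leq 0\})$, and by (F1) it is nonzero in $H_0(C)$. But it lies in $C\{j\leq -1\}$, whose homology vanishes in grading $0$ by (F1). This contradiction proves the first claim.

For the second, recall that $\tau(T_{p_0,q_0})=(p_0-1)(q_0-1)/2$ \cite{OStau}. If $p_0=2$, then $q_0\geq 5$ and this number is at least $2$. If $p_0\geq 3$, it is at least $(p_0-1)p_0/2\geq p_0$.
\end{proof}

Finally, we turn to the torsion order. Up to the symmetry exchanging $i$ and $j$, the module $\mathit{HFK}^-(K)$ is $\bigoplus_s H_*(\cF_s)$, with the variable acting by inclusion. Thus $\Ord(K)$ is the least $n\geq 0$ such that, for all $s$, every class of $H_*(\cF_s)$ that vanishes in $H_*(C\{i=0\})$ already vanishes in $H_*(\cF_{s+n})$.

\begin{proof}[Proof of Proposition~\ref{prop:ord}]
In the notation of Section~\ref{sec:cables}, we have
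\begin{equation}\label{eq:hat}
\cF_s=\cF'_{ps+p-1}.
\end{equation}

Call a knot \emph{$n$-persistent} if, for some $s$, a class $x\in T_s$ has nonzero image in $H_*(\cF_{s+n-1})$. By (F1), $x$ vanishes in $H_*(C\{i\leq 0\})$ and hence in $H_*(C\{i=0\})$. So an $n$-persistent knot has torsion order at least $n$. Lemma~\ref{lem:lift} lifts $x$ to $T'_{ps}$, and by \eqref{eq:hat} the lift has nonzero image in $H_*(\cF'_{ps+pn-1})=H_*(\cF_{s+n-1})$. Thus the $(p,q)$-cable of an $n$-persistent knot is $pn$-persistent. Lemma~\ref{lem:nonzero} says that $K$ is $1$-persistent. It follows that $\Ord(K)\geq 1$ and that the iterated cable has torsion order at least $P$.

Now let $n=\Ord(K)$. For some $s$, there is a class in $H_*(\cF_s)$ that vanishes in $H_*(C\{i=0\})$ but not in $H_*(\cF_{s+n-1})$. By \eqref{eq:hat}, these two filtration levels are $p(n-1)$ steps apart for the cable. Therefore $\Ord(K_{p,q})-1\geq p(\Ord(K)-1)$, and iterating gives the remaining bound.
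\end{proof}

\end{document}
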